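\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Or}{\mathsf{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\rank}{\operatorname{rank}}
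\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{Normality criteria for orbit closures in classical flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A symmetric subgroup of a classical group has finitely many orbits on the flag variety. It has been known since the 1990s that some of the orbit closures are not normal. We determine exactly which ones. For example, the closure of the $\Or_n$-orbit indexed by an involution $z$ is normal if and only if there is no $i$ with $z(i)<i$ and $z(i+1)>i+1$. Following Marberg and Pawlowski, we study a flag through its Gram matrix. We show that adjoining square roots of certain minors of this matrix always produces a normal variety, and we deduce the criterion from the relations among these square roots. Finally, we classify the normal Borel orbit closures in the space of symmetric matrices.
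\end{abstract}

\section{Introduction}

This article is about the closures of the orbits of a symmetric subgroup on a flag variety. Our aim is to decide, for every classical group, which of these varieties are normal. We first recall the cases in which the answer is already known. All varieties are complex.

Let $G$ be a connected reductive group with flag variety $X$. The Schubert varieties in $X$ have rational singularities, so are normal and Cohen--Macaulay \cite{Ramanathan}. The group $K$ of fixed points of an involution of $G$ also acts on $X$ with finitely many orbits \cite{Springer}. For classical $G$ there are seven families of such \emph{symmetric pairs} $(G,K)$. In four of them every orbit closure is multiplicity-free in the sense of Brion, and his results give the following.

\begin{theorem}[Brion \cite{Brion2001,Brion2003}]
If $(G,K)$ is one of
\[
(\GL_{2m},\Sp_{2m}),\ \ (\GL_{p+q},\GL_p\times\GL_q),\ \ (\Sp_{2p+2q},\Sp_{2p}\times\Sp_{2q}),\ \ (\SO_{2m},\GL_m),
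\]
then every $K$-orbit closure in $X$ has rational singularities.
\end{theorem}

This statement is false for the three remaining families
\begin{equation}\label{pairs-eq}
(\GL_n,\Or_n),\qquad (\Sp_{2m},\GL_m),\qquad (\SO_{p+q},\mathsf{S}(\Or_p\times\Or_q)).
\end{equation}
Non-normal orbit closures go back to Barbasch and Evens \cite{BE}, and Pin \cite{Pin} found some that are not Cohen--Macaulay either; see also \cite{Brion2001} and \cite[\S4.4]{Perrin}. Such examples break the divided difference recursion for $K$-theory classes \cite[\S2.2]{WY}, and they reappear among symmetric quiver loci \cite{KLR}. On the positive side, McGovern \cite{McGovern} has identified the smooth $\Or_n$-orbit closures, and L\H{o}rincz \cite{Lorincz} has settled normality for the related orthogonal determinantal varieties, which involve two rank conditions. To our knowledge, the normal orbit closures have not been classified for any family in \eqref{pairs-eq}.

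Our starting point is the work of Marberg and Pawlowski \cite{MP}. They send a basis of a flag to its Gram matrix, which turns an $\Or_n$-orbit closure into a locus of symmetric matrices with bounded ranks in the upper-left corners. In this way they obtain canonical polynomials for the $K$-theory classes. They also prove that the orbit closures indexed by $2143$-avoiding involutions have rational singularities \cite[\S3.5]{MP}.

Let $\alpha$ be the form defining $\Or_n$. For an involution $z\in S_n$, write $X^{\Or}_z$ for the closure of the orbit of flags $E_\bullet$ with $\rank(\alpha|_{E_i\times E_j})=|\{a\le i: z(a)\le j\}|$ for all $i$ and $j$. In this case our criterion reads as follows.

\begin{theorem}\label{intro-A}
The variety $X^{\Or}_z$ is normal if and only if there is no index $i$ with $z(i)<i$ and $z(i+1)>i+1$.
\end{theorem}

For $n=5$, the non-normal varieties are indexed by $21435$, $13254$, $21543$, and $32154$. Since $X^{\Or}_{21354}$ is normal while $X^{\Or}_{2143}$ is not, normality is not a classical pattern avoidance condition.

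Gram matrices are available for all of the pairs \eqref{pairs-eq}, because in each case $K=G\cap\Or(\alpha)$ for a nondegenerate symmetric form $\alpha$ on the defining representation $V=\CC^n$; see \S\ref{gram-sect}. We speak of type A, B, C, or D according to the type of $G$. Set $m:=\lfloor n/2\rfloor$, and let $N:=n$ in type A and $N:=m$ otherwise. A point of $X$ is a flag $0=E_0\subset E_1\subset\dots\subset E_N$, which outside type A is isotropic for the form defining $G$. Let
\[ r_k:=\rank(\alpha|_{E_k\times E_k}).\]
We say that \emph{step} $k$ of the flag is $\uu$, $\ff$, or $\dd$ when $r_k-r_{k-1}$ is $0$, $1$, or $2$, respectively. The letters record whether the corank goes up, stays flat, or goes down.

The \emph{word} of an orbit is the sequence of its steps $1,\dots,N$, with two adjustments: in type B we append a letter $\uu$, and in type D we change the last letter to $\uu$ if it is $\dd$. A \emph{valley} is a position $v$ such that letters $v$ and $v+1$ of the word are $\dd\uu$. Call a variety \emph{unibranch} if its normalization map is bijective. Our main result contains Theorem~\ref{intro-A} as a special case:

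\begin{theorem}\label{main-thm}
Let $(G,K)$ be one of the pairs \eqref{pairs-eq}. The following are equivalent for a $K$-orbit in $X$:
\begin{itemize}
\item[(a)] Its closure has rational singularities.
\item[(b)] Its closure is normal.
\item[(c)] Its closure is unibranch.
\item[(d)] Its word has no valley.
\end{itemize}
\end{theorem}

The group $K$ may be disconnected. The next result covers the orbits of its identity component.

\begin{theorem}\label{comp-thm}
A $K$-orbit closure is reducible if and only if the type is not C and the word has no letter $\ff$. In this case there are two isomorphic components. For these components, each of the properties (a), (b), (c) holds if and only if the word has at most one valley.
\end{theorem}

To prove these theorems, we adjoin to an orbit closure the square roots of the principal $r_k\times r_k$ minors in the upper-left $k\times k$ corner of the Gram matrix, for all $k$ at once. Theorem~\ref{cover-thm} shows that the resulting finite cover is always normal. Its proof adapts the descending induction of Brion \cite{Brion2001,Brion2003}. That induction fails for the orbit closures themselves because certain projections have degree two, and the square roots make these projections birational.

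Section~\ref{prelim-sect} contains preliminaries and Section~\ref{root-sect} studies the covers. Section~\ref{class-sect} proves Theorems~\ref{main-thm} and \ref{comp-thm} and gives applications to symmetric matrices. Section~\ref{last-sect} lists some questions that remain.

\section{Preliminaries on symmetric orbits}\label{prelim-sect}

This section fixes notation and collects the known results that we use. We write $[k]:=\{1,\dots,k\}$, and $\det E$ for the top exterior power of a vector space $E$.

\subsection{Rational singularities}\label{rat-sect}

A variety $Y$ has \emph{rational singularities} if $Rg_*\cO_Z=\cO_Y$ for one, and hence every, resolution $g:Z\to Y$. This implies that $Y$ is normal, and so unibranch. We need the following facts; see \cite[\S5.1]{KM} for background.
\begin{itemize}
\item[(R1)] In the definition, $g$ may be replaced by any proper birational morphism whose source has rational singularities.
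\item[(R2)] Rational singularities pass to quotients by finite groups. The source of a smooth surjective morphism is normal, or has rational singularities, exactly when the target has the same property.
\item[(R3)] If $h:Z\to Z'$ is a surjective morphism of smooth projective varieties with general fiber $\PP^1$, then $Rh_*\cO_Z=\cO_{Z'}$ \cite[Theorem 7.1]{Kollar}.
\end{itemize}

Let $\pi:X\to X'$ be a $\PP^1$-bundle. A subset of $X$ is \emph{$\pi$-saturated} if it is a union of fibers. Since $R^j\pi_*$ vanishes on coherent sheaves for $j\ge2$, the Leray spectral sequence of any proper morphism $\rho:Z\to X$ gives surjections
\begin{equation}\label{leray-eq}
R^j(\pi\rho)_*\cO_Z\twoheadrightarrow \pi_*R^j\rho_*\cO_Z\qquad\text{for all }j\ge0.
\end{equation}
The next observation drives Brion's induction.

\begin{lemma}[See \cite{Brion2001,Brion2003}]\label{support-lem}
If $\cF$ is a coherent sheaf on $X$ with $\pi_*\cF=0$, then the support of $\cF$ is $\pi$-saturated.
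\end{lemma}

\begin{proof}
Suppose an irreducible component $C$ of the support is not saturated. Then $C\to\pi(C)$ is finite over a dense open set. The subsheaf of sections of $\cF$ supported on $C$ has support equal to $C$, so its direct image is nonzero. This contradicts $\pi_*\cF=0$.
\end{proof}

\subsection{Gram matrices and stabilizers}\label{gram-sect}

Outside type A, let $\omega$ be the form defining $G$ and write $V=V_+\oplus V_-$. In type C the summands are Lagrangian. In types B and D they are orthogonal, of dimensions $p,q\ge1$ with $p+q\ge3$. Let $J$ act as $\pm1$ on $V_\pm$ and set $\alpha(u,v):=\omega(Ju,v)$. This form is symmetric and nondegenerate. We complete each isotropic flag by taking $E_{n-k}$ to be the $\omega$-orthogonal complement of $E_k$, so that steps are defined for all $k\in[n]$, and we write $\bar k:=n+1-k$.

In type D such flags form two $G$-orbits, and either one is a \emph{model} of $X$. The models are identified by exchanging the two maximal isotropic subspaces that contain $E_{m-1}$.

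In every type, $K$ is the fixed group of the involution $\theta$ of $G$ determined by $\alpha(gu,\theta(g)v)=\alpha(u,v)$. Let $H$ be the identity component of $K$. In type C we have $H=K$. Otherwise $H$ is the kernel of a surjection $\eta:K\to\{\pm1\}$, namely the determinant on $V$ in type A and on $V_+$ (equivalently, on $V_-$) in types B and D.

Fix a point $y=E_\bullet\in X$. Its stabilizer $B_y\subset G$ contains a $\theta$-stable maximal torus $T$ \cite{Springer}. The weights $\epsilon_1,\dots,\epsilon_n$ of $T$ on $V$ are distinct, and we number the weight vectors $e_1,\dots,e_n$ so that $E_k=\langle e_1,\dots,e_k\rangle$. The roots $\epsilon_i-\epsilon_j$ with $i<j$ are then the roots of $B_y$. If $\alpha(e_i,e_j)\ne0$ then $\theta\epsilon_i=-\epsilon_j$. Hence there is an involution $z\in S_n$ with
\[
\theta\epsilon_i=-\epsilon_{z(i)}\qquad\text{and}\qquad \alpha(e_i,e_j)\ne0\iff j=z(i).
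\]
The radical $\rad E_k$ of $\alpha$ on $E_k$ is spanned by the $e_i$ with $i\le k<z(i)$. Step $k$ is therefore $\uu$, $\ff$, or $\dd$ according to whether $z(k)>k$, $z(k)=k$, or $z(k)<k$.

Outside type A we also have $\epsilon_{\bar k}=-\epsilon_k$ and $z(\bar k)=\overline{z(k)}$, and $Je_k$ is a multiple of $e_{\overline{z(k)}}$. In type D, changing the model interchanges $e_m$ and $e_{m+1}$. If step $m$ is $\dd$ in one model then it is $\uu$ in the other, and if it is $\ff$ in one then it is $\ff$ in both. The word is thus independent of the model.

For $0\le k\le N$, let $\chi_k:K_y\to\{\pm1\}$ be the determinant of the action of the stabilizer $K_y$ on the quadratic space $E_k/\rad E_k$. For $i\in[N]$ with $z(i)=i$, let $\tau_i\in T$ be the element that negates $e_i$ (and $e_{\bar i}$ outside type A) and fixes the other basis vectors.

\begin{lemma}\label{stab-lem}
The elements $\tau_i$ form a basis of the elementary abelian $2$-group $K_y/K_y^\circ$. We have $\chi_k(\tau_i)=-1$ if and only if $i\le k$. Outside type C we have $\eta(\tau_i)=-1$, so $\eta$ restricts to $\chi_N$ on $K_y$.
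\end{lemma}

\begin{proof}
The group $K_y=(B_y\cap\theta B_y)^\theta$ is the semidirect product of $T^\theta$ and a unipotent group, which is connected. Use the values $t_1,\dots,t_N$ of $\epsilon_1,\dots,\epsilon_N$ as coordinates on $T$. The condition $\epsilon_i(t)\epsilon_{z(i)}(t)=1$ defining $T^\theta$ is $t_i^2=1$ if $z(i)=i$. It is empty if $\epsilon_{z(i)}=-\epsilon_i$, and otherwise has the form $t_j=t_i^{\pm1}$ with $j\neq i$. Inequivalent conditions involve disjoint sets of coordinates, which proves the first claim. The value of $\chi_k(\tau_i)$ is read from the basis above, as is $\eta(\tau_i)$ in type A. In types B and D, the map $J$ interchanges $\CC e_i$ and $\CC e_{\bar i}$, so their sum meets $V_+$ in a line and $\eta(\tau_i)=-1$.
\end{proof}

In particular, $K_y^\circ=\bigcap_k\ker\chi_k$, and $\chi_k=\chi_{k-1}$ unless step $k$ is $\ff$.

\subsection{Pencils}

For $1\le i<N$, and also for $i=m$ in types B and C, let $\pi_i:X\to X_i$ be the $\PP^1$-bundle that forgets $E_i$ from the flag $E_1\subset\dots\subset E_N$. Unless $i=m$ in type B, its fiber is the pencil of all subspaces strictly between $E_{i-1}$ and $E_{i+1}$.

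These are the projections attached to the simple roots of $G$, except that type D has one more, which is $\pi_{m-1}$ for the other model. The minimal parabolic subgroups generate $G$, so a subset of $X$ that is saturated for all of these projections is either empty or equal to $X$.

\section{Square roots of minors}\label{root-sect}

Throughout this section $Y:=\overline{Hy}$ is the closure of an $H$-orbit, and the notation of \S\ref{gram-sect} refers to the point $y$. We write $\cE_k$ for the tautological bundle of rank $k$ on $X$.

\subsection{The cover and its relations}

Suppose $\alpha$ has rank at most $r$ on a subspace $E$. Consider the solutions $\xi\in\Lambda^rE^*$ of
\begin{equation}\label{root-eq}
\xi(u_1,\dots,u_r)\,\xi(v_1,\dots,v_r)=\det\left[\alpha(u_i,v_j)\right]_{i,j\in[r]}\qquad\text{for all }u_i,v_j\in E.
\end{equation}
If the rank is less than $r$ then $\xi=0$. If the rank is $r$ then there are two solutions $\pm\xi$, which span the line $\det(E/\rad E)^*$. We call these the \emph{volume forms} of $E$. Their coordinates are square roots of the principal $r\times r$ minors of the Gram matrix of $E$.

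\begin{definition}
Choose a volume form $\xi_k$ of $E_k$ for each $k\in[N]$ and let $\hat y:=(y,\xi_1,\dots,\xi_N)$. Define $\hY$ to be the closure of $H\hat y$ in the total space of $\bigoplus_{k=1}^N\Lambda^{r_k}\cE_k^*$. Write $f:\hY\to X$ for the projection and set $\cA:=f_*\cO_{\hY}$.
\end{definition}

Other choices of signs give isomorphic varieties. We also write $\xi_k$ for the tautological section of $f^*\Lambda^{r_k}\cE_k^*$. Let $\cP_k\subseteq\cA$ be the $\cO_X$-submodule generated locally by its coordinates, so that $\cP_k$ is a quotient of $\Lambda^{r_k}\cE_k$. Set $\xi_0:=1$ and $\cP_0:=\cO_Y$. Equation \eqref{root-eq} holds on all of $\hY$, so $\cP_k\cP_k\subseteq\cO_Y$. Hence $f$ is finite and
\begin{equation}\label{sum-eq}
\cA=\sum_{S\subseteq[N]}\cP_S\qquad\text{where }\cP_S:=\prod_{k\in S}\cP_k\text{ and }\cP_\varnothing:=\cO_Y.
\end{equation}

By Lemma~\ref{stab-lem}, the stabilizer $H_{\hat y}=K_y^\circ$ is connected. The group $\Gamma:=H_y/K_y^\circ$ acts on the ambient bundle by $\gamma:\xi_k\mapsto\chi_k(\gamma)\xi_k$. This action commutes with $H$, preserves $H\hat y$, and is simply transitive on the fibers of $H\hat y\to Hy$. Therefore $\hY/\Gamma\to Y$ is finite and birational.

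\begin{example}
Let $Y=X^{\Or}_{21435}$, whose word is $\uu\dd\uu\dd\ff$. The Gram matrix $A$ of a basis $v_1,v_2,\dots$ of a flag in $Y$ has $A_{11}=0$, and its upper-left $3\times3$ corner is singular. On $\hY$ we have $\xi_3(v_1,v_2)=\pm\sqrt{-1}A_{12}$, so \eqref{root-eq} gives
\[
\xi_3(v_2,v_3)=\pm\frac{A_{12}A_{23}-A_{13}A_{22}}{\sqrt{-1}\,A_{12}}.
\]
This rational function has the regular square $A_{22}A_{33}-A_{23}^2$.
\end{example}

\begin{lemma}\label{slope-lem}
Let $k\in[N]$. If step $k$ is $\uu$ then $\cP_{k-1}\subseteq\cP_k$. If step $k$ is $\dd$ then $\cP_k\subseteq\cP_{k-1}$. If $r_k=0$ then $\cP_k=\cO_Y$.
\end{lemma}

\begin{proof}
Two $H$-invariant sections over $H\hat y$ that span the same line at $\hat y$ differ by a constant factor. If step $k$ is $\uu$, this applies to $\xi_{k-1}$ and the restriction of $\xi_k$ to $E_{k-1}$. If $r_k=0$ then $\xi_k$ is a nonzero constant.

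Suppose step $k$ is $\dd$. At any point of $H\hat y$, choose $u\in E_k\setminus E_{k-1}$ and let $u^*\in E_k^*$ vanish on $E_{k-1}$ and send $u\mapsto1$. The form
\[ \xi_{k-1}\wedge\alpha(u,\cdot)\wedge u^*\in\Lambda^{r_k}E_k^*\]
does not depend on how $\xi_{k-1}$ is extended to $E_k$. It does not depend on $u$ either, since $\xi_{k-1}\wedge\alpha(e,\cdot)$ vanishes on $E_{k-1}$ for every $e\in E_{k-1}$. It is therefore $H$-invariant. Taking $u=e_k$ shows that at $\hat y$ it spans $\det(E_k/\rad E_k)^*$, so it is a nonzero constant multiple of $\xi_k$. Choosing $u$ from a local frame of $\cE_k$ now expresses $\xi_k$ linearly over $\cO_X$ in terms of $\xi_{k-1}$.
\end{proof}

One further square root is already regular on $Y$.

\begin{lemma}\label{star-lem}
Assume that the type is A and all steps after $k$ are $\dd$, or that the type is B or D and $k=m$. Then $\Lambda^{r_k}\cE_k^*$ has a regular section $s$ over $\overline{Ky}$ with $s(y)=\xi_k$ and $s(gy)=\eta(g)\,g\,s(y)$ for $g\in K$. In particular, $\cP_k\subseteq\cO_Y$.
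\end{lemma}

\begin{proof}
Contraction identifies $\Lambda^{r_k}E_k^*$ with $\operatorname{Hom}(\det E_k,\Lambda^{k-r_k}E_k)$, and a volume form corresponds to a map with image $\det(\rad E_k)$. It is enough to find a linear map $\varphi:\Lambda^kV\to\Lambda^{k-r_k}V$ that satisfies $\varphi g=\eta(g)g\varphi$ for $g\in K$ and sends $\det E_k$ onto $\det(\rad E_k)$. Indeed, such a map sends $\det\cE_k$ into $\Lambda^{k-r_k}\cE_k$ over $Ky$, hence over $\overline{Ky}$, and a scalar multiple of it is the required section.

In type A the hypothesis gives $k-r_k=n-k$, so $\rad E_k$ is the $\alpha$-orthogonal complement of $E_k$. We take $\varphi$ to be the Hodge star operator of $\alpha$.

In types B and D let $L:=E_m$ and $L_\pm:=L\cap V_\pm$, and set $a_\pm:=\dim L_\pm$. An isotropic vector that is orthogonal to a maximal isotropic subspace belongs to that subspace, so $\rad L=L\cap JL=L_+\oplus L_-$. The projection $M_\pm$ of $L$ to $V_\pm$ has dimension $m-a_\mp$ and is orthogonal to $L_\pm$. Thus
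\[ m-a_-\le p-a_+\qquad\text{and}\qquad m-a_+\le q-a_-.\]
As $p+q\le2m+1$, one of these is an equality, say the first. Then $L_+$ is the orthogonal complement of $M_+$ in $V_+$. The projection of $\Lambda^mV$ to its summand $\Lambda^{m-a_-}V_+\otimes\Lambda^{a_-}V_-$ sends $\det L$ onto $\det M_+\otimes\det L_-$. Following it by the Hodge star operator of $V_+$ gives $\varphi$.
\end{proof}

In types B and D we may therefore omit $\xi_m$ from the definition of $\hY$. It follows that in type D the variety $\hY$ is the same for both models.

\subsection{Forgetting a subspace}

Fix one of the projections $\pi=\pi_i$.

\begin{lemma}\label{R1-lem}
It holds that $R^1\pi_*\cA=0$.
\end{lemma}

\begin{proof}
By \eqref{sum-eq}, $\cA$ is a quotient of the direct sum of the bundles $\bigotimes_{k\in S}\Lambda^{r_k}\cE_k$. In type B we may assume $m\notin S$ by Lemma~\ref{star-lem}. On a fiber of $\pi$, the bundle $\cE_k$ is trivial for $k\in[N]\setminus\{i\}$, while $\cE_i\cong\cO^{i-1}\oplus\cO(-1)$ unless $i=m$ in type B. Each of our tensor products thus restricts to a sum of copies of $\cO$ and $\cO(-1)$, so is killed by $R^1\pi_*$. This functor is right exact.
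\end{proof}

The bundles $\cE_k$ for $k\in[N]\setminus\{i\}$ descend to $X_i$. Let $w$ be the point obtained from $\hat y$ by forgetting $E_i$ and $\xi_i$, and let $W$ be the closure of $Hw$ in the bundle $\bigoplus_{k\ne i}\Lambda^{r_k}\cE_k^*$ over $X_i$. Then $W$ is finite over $\pi(Y)$, and there is a surjection $\hY\to W$.

\begin{lemma}\label{sat-lem}
Suppose $Y$ is $\pi$-saturated. Then one of the following holds:
\begin{itemize}
\item[(a)] $\hY\cong W\times_{X_i}X$.
\item[(b)] $\hY/\sigma\cong W\times_{X_i}X$ for an involution $\sigma\in\Gamma$, and the general fiber of $\hY\to W$ is a smooth conic.
\end{itemize}
In both cases the stabilizer $H_w$ is connected.
\end{lemma}

\begin{proof}
Let $\cA'\subseteq\cA$ be the $\cO_Y$-subalgebra generated by the $\cP_k$ with $k\ne i$. Then $\Spec\cA'$ is a closed subvariety of $W\times_{X_i}X$. Both are integral of dimension $\dim Y$, so they are equal. Thus (a) holds whenever $\cP_i\subseteq\cA'$. This covers $i=m$ in type B by Lemma~\ref{star-lem}, and we exclude that case from now on.

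Steps $i$ and $i+1$ cannot be $\uu\ff$, $\ff\dd$, or $\uu\dd$. Otherwise $\alpha$ would have rank greater than $r_i$ on $E_{i-1}+\CC u$, where $u=e_i+e_{i+1}$ if $z(i)=i+1$ and $u=e_{i+1}$ if not. This is impossible because the whole pencil through $y$ lies in $Y$.

Hence step $i$ is $\dd$, or step $i+1$ is $\uu$, or both steps are $\ff$. The first two conditions are equivalent when $i=m$ in type C. Under either of them, Lemma~\ref{slope-lem} gives $\cP_i\subseteq\cA'$.

Suppose both steps are $\ff$. Let $\sigma:=\tau_i\tau_{i+1}$ if $i<N$ and $\sigma:=\tau_m$ if $i=m$ in type C. By Lemma~\ref{stab-lem}, $\sigma$ lies in $H_y$ and negates only $\xi_i$, so $\cA^\sigma=\cA'$ by \eqref{sum-eq}. The members of the pencil are the spaces $E_{i-1}+\CC u$ with $0\neq u\in\langle e_i,e_{i+1}\rangle$. This plane is nondegenerate and orthogonal to $E_{i-1}$. The solutions of \eqref{root-eq} are therefore $c\,\xi_{i-1}\wedge u^*$ with $c^2=\alpha(u,u)$, and the points $[u:c]$ form a smooth conic. The fiber of $\hY$ over $w$ is a closed subset of this conic that maps onto the pencil, so is the whole conic. This proves (b).

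In both cases the fiber over $w$ is irreducible. Its open subset $H_w\hat y\cong H_w/H_{\hat y}$ is connected, as is $H_{\hat y}$, so $H_w$ is connected.
\end{proof}

\begin{lemma}\label{unsat-lem}
Suppose $Y$ is not $\pi$-saturated. Then $Y':=\pi^{-1}(\pi(Y))$ is an $H$-orbit closure of dimension $\dim Y+1$ that gives rise to the same variety $W$, and $\hY\to W$ is birational.
\end{lemma}

\begin{proof}
The set $Y'$ is closed, irreducible, and $H$-stable, so has a dense orbit, which maps onto $H\pi(y)$. Choose the base point of $Y'$ in the fiber through $y$, and keep the same $\xi_k$ for $k\ne i$. Then $Y'$ gives the same $w$ and $W$, so $H_w$ is connected by Lemma~\ref{sat-lem}. Since $Y\neq Y'$ we have $\dim\hY=\dim\pi(Y)=\dim W$. Thus $H_{\hat y}$ has finite index in $H_w$, so these groups are equal and $H\hat y\to Hw$ is an isomorphism.
\end{proof}

\subsection{Normality of the cover}

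We can now prove the result on which the classification rests.

\begin{theorem}\label{cover-thm}
The variety $\hY$ has rational singularities. In particular, it is normal, and $\hY/\Gamma=\Spec\cA^\Gamma$ is the normalization of $Y$.
\end{theorem}

\begin{proof}
We use descending induction on $\dim Y$. Let $\Sigma\subseteq X$ be the image of the locus where $\hY$ does not have rational singularities. This set misses $Hy$, so it suffices to show that $\Sigma$ is saturated for each projection $\pi=\pi_i$, in both models when the type is D.

Given a resolution $Z\to\hY$, write $\rho:Z\to X$ for the induced map and set
\[\cF^0:=\rho_*\cO_Z/\cA\qquad\text{and}\qquad\cF^j:=R^j\rho_*\cO_Z\quad\text{for }j>0.\]
As $f$ is finite, $\Sigma$ is the union of the supports of these sheaves.

First suppose $Y$ is not $\pi$-saturated, and define $Y'$ as in Lemma~\ref{unsat-lem}. The cover of $Y'$ has rational singularities by induction, so $W$ does too by Lemma~\ref{sat-lem} and (R2). The map $Z\to W$ is a resolution by Lemma~\ref{unsat-lem}. Hence $R^j(\pi\rho)_*\cO_Z=0$ for $j>0$, and \eqref{leray-eq} gives $\pi_*\cF^j=0$. Moreover, every local section of $\pi_*\rho_*\cO_Z$ is pulled back from $W$, so lies in $\pi_*\cA$. With Lemma~\ref{R1-lem}, this shows that $\pi_*\cF^0=0$. Thus $\Sigma$ is saturated by Lemma~\ref{support-lem}.

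Now suppose $Y$ is $\pi$-saturated. In case (a) of Lemma~\ref{sat-lem}, $\Sigma$ is saturated by (R2). In case (b), choose a projective resolution $\widetilde W\to W$. Take $Z$ to be a $\sigma$-equivariant projective resolution of the component of $\hY\times_W\widetilde W$ that dominates $\hY$. Each $\cF^j$ splits into eigensheaves $\cF^j_+\oplus\cF^j_-$ for $\sigma$, which we treat separately.

The map $Z/\sigma\to\hY/\sigma$ is proper and birational, and its source has rational singularities. By (R1), the union of the supports of the $\cF^j_+$ is the image of the locus where $\hY/\sigma\cong W\times_{X_i}X$ does not have rational singularities. This union is saturated by (R2).

The map $h:Z\to\widetilde W$ has general fiber $\PP^1$, so $Rh_*\cO_Z=\cO_{\widetilde W}$ by (R3). Consequently $\sigma$ acts trivially on $R^j(\pi\rho)_*\cO_Z$ for all $j\ge0$, and by \eqref{leray-eq} also on $\pi_*R^j\rho_*\cO_Z$. The map $\pi_*\rho_*\cO_Z\to\pi_*\cF^0$ is surjective by Lemma~\ref{R1-lem}, so $\pi_*\cF^j_-=0$ for all $j\ge0$. The supports of the $\cF^j_-$ are therefore saturated by Lemma~\ref{support-lem}.
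\end{proof}

\section{Normal orbit closures}\label{class-sect}

We keep the notation of the previous section. In type D we now use a model in which step $m$ is not $\dd$, so that the word is just the sequence of steps $1,\dots,m$.

\subsection{Sufficient conditions}

Call $k\in\{0,1,\dots,N\}$ a \emph{summit} if step $k$ is not $\dd$ (or $k=0$) and step $k+1$ is not $\uu$ (or $k=N$). Let $k_0<\dots<k_t$ be the summits. They have the following properties.
\begin{itemize}
\item[(S1)] Each $\cP_k$ is contained in some $\cP_{k_j}$. This follows by applying Lemma~\ref{slope-lem} along a run of equal steps.
\item[(S2)] Steps $1,\dots,k_0$ are all $\uu$, so $r_{k_0}=0$ and $\cP_{k_0}=\cO_Y$.
\item[(S3)] In type A, all steps after $k_t$ are $\dd$. In types B and D, if step $m$ is not $\dd$ then $k_t=m$. In these cases Lemma~\ref{star-lem} applies to $k_t$, so $\cP_{k_t}\subseteq\cO_Y$.
\item[(S4)] Steps $k_{j-1}+1,\dots,k_j$ contain an $\ff$ or a factor $\dd\uu$, since the first is not $\uu$ and the last is not $\dd$.
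\end{itemize}

\begin{proposition}\label{suff-prop}
Suppose the word of $y$ has no valley, or that the type is not C and the word has one valley and no letter $\ff$. Then $Y=\overline{Hy}$ has rational singularities.
\end{proposition}

\begin{proof}
By Theorem~\ref{cover-thm} and (R2), it suffices to show that $\cA^\Gamma=\cO_Y$.

Suppose there is no valley. In type B this forces step $m$ to differ from $\dd$, so (S3) applies outside type C. By (S1)--(S3), $\cA$ is the sum of the modules $\cP_S$ with $S\subseteq\{k_1,\dots,k_t\}$, where $k_t\notin S$ outside type C. The group $\Gamma$ acts on $\cP_S$ by the character $\prod_{k\in S}\chi_k$. By (S4), for each $j\in[t]$ there is an index $i_j$ with $k_{j-1}<i_j\le k_j$ such that step $i_j$ is $\ff$. If $S$ is nonempty with largest element $k_j$, then by Lemma~\ref{stab-lem} our character takes the value $-1$ on $\tau_{i_j}\in H_y$ in type C, and on $\tau_{i_j}\tau_{i_{j+1}}\in H_y$ in the other types. Hence $\cA^\Gamma=\cP_\varnothing=\cO_Y$.

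Under the second hypothesis, (S4) gives $t\le1$. If $t=1$ then the valley lies between the summits, so in type B step $m$ is not $\dd$. Properties (S1)--(S3) now show that $\cA=\cO_Y$.
\end{proof}

\subsection{Branching at a valley}

For the converse, we show that the stabilizer of a suitable boundary point moves the branches through that point. Write $\chi_S:=\prod_{k\in S}\chi_k$. Primed symbols refer to a second point $y'$.

\begin{lemma}\label{mono-lem}
Let $L$ be $H$ or $K$, let $\psi:L\to\{\pm1\}$ be a character, and let $S\subseteq[N]$. Suppose $\overline{Ly}$ is unibranch and $\chi_S=\psi$ on $L_y$. If $y'\in\overline{Ly}$ has $r'_k=r_k$ for all $k\in S$, then $\chi'_S=\psi$ on $L_{y'}$.
\end{lemma}

\begin{proof}
The formula $s(gy):=\psi(g)\,g\cdot\bigotimes_{k\in S}\xi_k$ defines a section of $\bigotimes_{k\in S}\Lambda^{r_k}\cE_k^*$ over $Ly$. By \eqref{root-eq}, the coordinates of $s\otimes s$ in local frames are products of minors of the Gram matrix, which are regular on $X$. So $s$ extends to the normalization of $\overline{Ly}$, where it still transforms by $\psi$. The point $y'$ has a single preimage, which is fixed by $L_{y'}$. The value of $s\otimes s$ at this preimage forces $s$ to equal $\pm\bigotimes_{k\in S}\xi'_k\ne0$. The group $L_{y'}$ acts on this vector by $\chi'_S$.
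\end{proof}

\begin{lemma}\label{flat-lem}
If $v$ is a valley in the word of $y$, then $Y=\overline{Hy}$ contains a point $y'$ with $r'_v=r_v-1$ and $r'_k=r_k$ for all other $k\in[N]$.
\end{lemma}

Thus the steps $\dd\uu$ are replaced by $\ff\ff$. When $v=m$ in type B, step $m$ is replaced by $\ff$.

\begin{proof}
Let $a:=z(v)<v$ and $b:=z(v+1)$. Then $b>v+1$, except that $b=m+1$ when $v=m$ in type B. Let $x$ be a root vector for $\epsilon_{v+1}-\epsilon_v$. Its image $\theta x$ has weight $\epsilon_a-\epsilon_b$, so lies in the Lie algebra of $B_y$. The one-parameter subgroup of $H$ generated by $x+\theta x$ therefore preserves the fiber of $\pi_v$ through $y$ and moves $y$. It follows that $Y$ is $\pi_v$-saturated.

First suppose $v<N$. Consider the roots
\[\beta:=\epsilon_{v+1}-\epsilon_a\qquad\text{and}\qquad\theta\beta=\epsilon_v-\epsilon_b.\]
Outside type A we have $b\ne\bar a$, since $z(\bar a)=\bar v\neq v+1$. So in all types $\beta+\theta\beta$ has nonzero coefficients on $\epsilon_a$, $\epsilon_v$, and $\epsilon_{v+1}$ in the basis $\epsilon_1,\dots,\epsilon_N$, and is neither zero nor a root. Let $x_\beta(t)$ be the root subgroup, which sends $e_a\mapsto e_a+te_{v+1}$. It commutes with $\theta(x_\beta(t))\in B_y$, so the product of these elements lies in $H$ and $x_\beta(t)y\in Hy$.

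As $t\to\infty$ we obtain a flag $F_\bullet\in Y$ whose first $N$ basis vectors are those of $y$ with $e_a$ and $e_{v+1}$ interchanged. For $k<a$ and $v<k\le N$ we have $F_k=E_k$. For $a\le k<v$ we have replaced one basis vector in the radical by another, so the rank is still $r_k$. The vector $e_a+e_v$ is $\alpha$-orthogonal to $F_{v-1}$ and is not $\alpha$-isotropic. Replacing $F_v$ by $F_{v-1}+\CC(e_a+e_v)$ gives a flag $y'$ with $r'_v=r_{v-1}+1=r_v-1$, and $y'\in Y$ by saturation.

Now suppose $v=m$ in type B. The vector $e_{m+1}$ is an eigenvector of $J$, and by symmetry we may assume that it lies in $V_+$. Write $e_a=u_++u_-$ and $e_m=u'_++u'_-$ with $u_\pm,u'_\pm\in V_\pm$. Both $e_a$ and $e_m$ are isotropic for $\omega$ and $\alpha$, and $\omega(e_a,e_m)=0\ne\alpha(e_a,e_m)$. Hence the four components are isotropic and $\omega(u_\pm,u'_\pm)\ne0$. They span $\langle e_a,e_m,e_{\bar m},e_{\bar a}\rangle$, which is orthogonal for both forms to the remaining basis vectors.

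The group $H$ contains the map that multiplies $u_+$ by $t$, multiplies $u'_+$ by $t^{-1}$, and fixes their orthogonal complement. Letting $t\to\infty$ gives a flag $F_\bullet\in Y$ in which $e_a$ and $e_m$ are replaced by $u_+$ and $u'_-$. As before, the ranks for $k<m$ are unchanged. Choose $c\in\CC$ so that $u:=u_-+cu'_-+e_{m+1}$ is $\omega$-isotropic. Then $u$ is orthogonal to $F_{m-1}$ for both forms, and $\alpha(u,u)=2\omega(e_{m+1},e_{m+1})\ne0$. Replacing $F_m$ by $F_{m-1}+\CC u$ gives the required point $y'\in Y$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main-thm} and \ref{comp-thm}]
The orbit $Ky$ splits into two $H$-orbits exactly when the type is not C and $\eta$ is trivial on $K_y$. By Lemma~\ref{stab-lem}, the latter means that the word has no $\ff$. The two closures are then interchanged by $K$. The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) hold for any variety.

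Assume (d). Each component of $\overline{Ky}$ has rational singularities by Proposition~\ref{suff-prop}, so to prove (a) we only need to check that distinct components are disjoint. If there are two, then by (S4) there is a single summit $k$. By (S2) and (S3), we have $r_k=0$ and Lemma~\ref{star-lem} applies. The section in that lemma is a regular function on $\overline{Ky}$ equal to $1$ on one component and $-1$ on the other.

Next suppose $v$ is a valley, and let $y'$ be as in Lemma~\ref{flat-lem}. If $v<N$, take $S=\{v-1,v+1\}$ and $\psi=1$. If $v=m$ in type B, take $S=\{m-1\}$ and $\psi=\eta$. In both cases Lemma~\ref{stab-lem} shows that $\chi_S=\psi$ on $K_y$ while $\chi'_S(\tau'_v)\ne\psi(\tau'_v)$. By Lemma~\ref{mono-lem}, $\overline{Ky}$ is not unibranch. This proves Theorem~\ref{main-thm}.

Finally, suppose $\overline{Ky}$ is reducible. If there is at most one valley then $\overline{Hy}$ has rational singularities by Proposition~\ref{suff-prop}. If there are valleys $v<v'$, then $v+1<v'$, and applying Lemma~\ref{flat-lem} twice gives $y'\in\overline{Hy}$ such that steps $v$ and $v'$ are $\ff$ and $r'_{v+1}=r_{v+1}$. The character $\chi_{v+1}$ is trivial on the connected group $H_y$, but $\chi'_{v+1}$ takes the value $-1$ on $\tau'_v\tau'_{v'}\in H_{y'}$. By Lemma~\ref{mono-lem}, $\overline{Hy}$ is not unibranch.
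\end{proof}

\subsection{Symmetric matrix Schubert varieties}

The invertible lower triangular matrices act on the symmetric $n\times n$ matrices by $b:A\mapsto bAb^{\mathrm T}$. The orbit closures include the symmetric matrix Schubert varieties of \cite{MP}. The stabilization argument from \cite[\S3.1]{MP} lets us treat all of them, including those made of singular matrices.

\begin{corollary}
Let $M$ be the closure of the orbit of a symmetric matrix $A$. Write $r_k$ for the rank of the upper-left $k\times k$ corner of $A$, with $r_0:=0$. Then $M$ is normal if and only if there is no $k\in[n-1]$ with $r_{k-1}+2=r_k=r_{k+1}$. In this case $M$ has rational singularities.
\end{corollary}

\begin{proof}
Taking the upper-left $n\times n$ corner is a smooth map from invertible symmetric $2n\times2n$ matrices to symmetric $n\times n$ matrices. It is surjective since $\left[\begin{smallmatrix}C&I\\I&0\end{smallmatrix}\right]$ is always invertible. The preimage $M'$ of $M$ is open in the product of $M$ with an affine space, so is irreducible. It is also Borel-stable, so is a Borel orbit closure in $\GL_{2n}/\Or_{2n}$. The set of bases of $\CC^{2n}$ with Gram matrix in $M'$ maps smoothly onto both $M'$ and an $\Or_{2n}$-orbit closure in the flag variety. The first $n$ steps of this orbit are given by $r_1,\dots,r_n$. No later step is $\uu$, because bordering a symmetric matrix by a general row and column increases its rank. The result follows from (R2) and Theorem~\ref{main-thm}.
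\end{proof}

There is also a consequence for the orthogonal Grothendieck polynomials $\mathfrak G^{\Or}_z$ and the divided difference operators $\partial_i^{(\beta)}$, both defined as in \cite{MP}.

\begin{corollary}
Let $z\in S_n$ be an involution with $z(i)>z(i+1)$ and $z\ne s_izs_i$, where $s_i=(i,i+1)$. If the words of $z$ and $s_izs_i$ have no valleys, then $\partial_i^{(\beta)}\mathfrak G^{\Or}_z=\mathfrak G^{\Or}_{s_izs_i}$.
\end{corollary}

\begin{proof}
This identity is proved in \cite[\S3.5]{MP} when both involutions avoid $2143$. That hypothesis is used only to show that the two orbit closures have rational singularities, also after fixed points are appended to the involutions. Appending fixed points creates no valleys, so Theorem~\ref{main-thm} supplies this property.
\end{proof}

\section{Open problems}\label{last-sect}

We end with three questions that our results leave unanswered.

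A non-normal orbit closure may be Cohen--Macaulay, as the complete intersection $X^{\Or}_{2143}$ shows, but need not be \cite{Pin}.

\begin{problem}
Among the orbits whose words have a valley, which have Cohen--Macaulay closures?
\end{problem}

Lemma~\ref{flat-lem} locates one non-normal point for each valley. A local version of Theorem~\ref{main-thm} would also apply to the symmetric quiver loci in \cite{KLR}.

\begin{problem}
Describe the irreducible components of the non-normal locus of $Y$, which is the support of $\cA^\Gamma/\cO_Y$.
\end{problem}

Our generators for $\cA$ come from the defining representation of a classical group.

\begin{problem}
Find analogues of Theorems~\ref{main-thm} and \ref{cover-thm} for the symmetric subgroups of the exceptional groups.
\end{problem}

\end{document}
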